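\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\vps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lann}{\operatorname{lann}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Homological integrals and the antipode]{Bijectivity of the antipode
from a single Ext group, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

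\begin{abstract}
A Hopf algebra $H$ over a field $\kk$ is shown to have bijective antipode
whenever some $\Ext^i_H(\kk,H)$ is nonzero and finite-dimensional, with no
other hypothesis. Further criteria are given, with applications to PI Hopf
algebras and to the AS-Gorenstein property.
\end{abstract}

\maketitle

\section*{Introduction}
The antipode $S$ of a Hopf algebra $H$ is invertible if $H$ is
finite-dimensional \cite{ls}. In infinite dimension it may fail to be
surjective \cite{take} or injective \cite{sch}. Two kinds of hypotheses are
known to exclude such behavior.

The first kind is ring-theoretic. Skryabin proved that $S$ is injective when
$H$ is weakly finite \cite[Theorem A(i)]{skr}, and conjectured that $S$ is
bijective when $H$ is noetherian. Sciandra has recently proved the conjecture,
by showing that finite uniform dimension on one side is enough
\cite[Theorem 6.1]{sci}.

The second kind is homological. Le Meur \cite{meur} obtained bijectivity from
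Van den Bergh duality. L\"u, Oh, Wang and Yu \cite[Theorem 0.2]{lowy} obtained
it from four assumptions taken together: the trivial module $\kk$ is of type
$\mathrm{FP}_\infty$; some $\Ext^i_H(\kk,H)$ is one-dimensional; so is
$\Ext^i_{H^\op}(\kk,H)$, for the same $i$; and all left (or all right)
invertible elements of $H$ are regular. Very recently Wu and Zhu \cite{wzhu}
proved bijectivity for a left AS-Gorenstein Hopf algebra of dimension $d$,
provided that $\kk$ is of type $\mathrm{FP}_d$ or the coradical of $H$ is
coreflexive.

We show that three of the four assumptions in \cite{lowy} can be deleted and
that the remaining one can be weakened. This is case (i) of our main theorem.
Throughout, $\Ext^i_H(\kk,H)$ is a right $H$-module via right multiplication
on $H$.

\begin{thm}\label{main}
Let $H$ be a Hopf algebra over any field. Each of the following conditions, on
its own, implies that the antipode of $H$ is bijective.
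\begin{itemize}
\item[(i)] $0<\dim\Ext^i_H(\kk,H)<\infty$ for some $i\ge0$.
\item[(ii)] For some $i\ge0$, the module $\Ext^i_H(\kk,H)$ has a nonzero
finite-dimensional submodule and the left module $\kk$ is of type
$\mathrm{FP}_i$.
\item[(iii)] Some $\Ext^i_H(\kk,H)$ has a nonzero finite-dimensional
submodule, and $\ker S^n=\ker S^{n+1}$ for some $n\ge0$.
\item[(iv)] For some $n\ge0$, we have $\ker S^n=\ker S^{n+1}$ and $H/\ker S^n$
satisfies the left strong rank condition.
\end{itemize}
The same is true of the right-hand versions of these conditions.
\end{thm}

Nonvanishing alone is not enough in (i), and ``submodule'' cannot be replaced
by ``quotient module'' in (ii); see Example \ref{free}. Case (i) removes both
of the alternative side conditions from the bijectivity theorem of Wu and Zhu.

\begin{cor}\label{corAS}
Every left AS-Gorenstein Hopf algebra, noetherian or not, has bijective
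antipode and is right AS-Gorenstein.
\end{cor}

A ring of finite uniform dimension is weakly finite and satisfies the strong
rank condition. Hence the following consequence of case (iv) contains
Sciandra's theorem. It also removes the words ``affine'' and ``noetherian''
from Skryabin's result on PI Hopf algebras \cite[Corollary 2]{skr}.

\begin{cor}\label{corPI}
The antipode of $H$ is bijective in each of the following cases.
\begin{itemize}
\item[(i)] $H$ is weakly finite and satisfies the left or right strong rank
condition.
\item[(ii)] $H$ has locally subexponential growth (for instance, finite
GK-dimension), and either is weakly finite or has the ascending chain
condition on Hopf ideals.
\item[(iii)] $H$ satisfies a polynomial identity.
\end{itemize}
\end{cor}

The main theorem also bears on the question of Brown and Goodearl whether all
noetherian Hopf algebras are AS-Gorenstein \cite[Question E]{bro}. In Theorem
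\ref{gor} we show that it suffices to find a nonzero finite-dimensional
submodule in the first nonvanishing group $\Ext^d_H(\kk,H)$. Finiteness of the
injective dimension is then automatic.

Our proof starts from a discovery of Wu and Zhu \cite{wzhu}: the dual algebra
$H^*$ acts on $\Ext^i_H(\kk,H)$, compatibly with the action of $H$ up to a
twist by $S^4$. Their side conditions serve to make this action rational. We
avoid rationality in two ways. For surjectivity, we lift the action to a map
with values in $\Ext^i_H(\kk,H\ot H)$ (Theorem \ref{coaction}) and extract
from it common denominators, of the kind used by Sciandra \cite{sci}. For
injectivity, we show that even a non-rational finite-dimensional $H^*$-module
detects simple subcoalgebras (Lemma \ref{detect}).

\section{Preliminaries}
We fix a field $\kk$, over which unadorned $\ot$ and $\Hom$ are taken. The
letter $H$ denotes a Hopf algebra with comultiplication
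$\Delta(h)=h_1\ot h_2$, counit $\vps$ and antipode $S$. Both trivial modules
are denoted by $\kk$, and $\Ext_{H^\op}$ refers to right modules. A subspace
$L$ is a \emph{right coideal} if $\Delta(L)\subseteq L\ot H$, and a \emph{left
coideal} if $\Delta(L)\subseteq H\ot L$. For $T\subseteq H$ we put
$\lann(T)=\{h\in H: hT=0\}$.

Since $S$ reverses multiplication and comultiplication, each $\ker S^n$ is a
Hopf ideal and each $S^n(H)$ is a Hopf subalgebra. The Hopf algebra
$H^{\op,\mathrm{cop}}$ has the same antipode as $H$, so right-hand statements
follow from left-hand ones.

\begin{defn}
Let $A$ be an algebra.
\begin{itemize}
\item[(i)] An $A$-module is of \emph{type $\mathrm{FP}_i$} if it has a
projective resolution $P_\bullet$ with $P_j$ finitely generated for $j\le i$.
\item[(ii)] $A$ is \emph{weakly finite} if $xy=1$ implies $yx=1$ in every
matrix algebra $M_n(A)$.
\item[(iii)] $A$ satisfies the \emph{left strong rank condition} if no
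homomorphism of left modules $A^{n+1}\to A^n$ is injective.
\item[(iv)] $A$ has \emph{locally subexponential growth} if
$(\dim C^n)^{1/n}\to1$ for every finite-dimensional subspace $C$ containing
$1$.
\end{itemize}
\end{defn}

\begin{defn}[cf. \cite{bz,wzhu}]
We call $H$ \emph{left AS-Gorenstein} of dimension $d$ if ${}_HH$ has
injective dimension $d<\infty$, $\dim\Ext^d_H(\kk,H)=1$, and
$\Ext^j_H(\kk,H)=0$ for $j\ne d$. The right-hand notion is analogous, and
\emph{AS-Gorenstein} means that both hold.
\end{defn}

A matrix $u=(u_{pq})\in M_n(H)$ is \emph{multiplicative} if
$\Delta(u_{pq})=\sum_ju_{pj}\ot u_{jq}$ and $\vps(u_{pq})=\delta_{pq}$. The
entries of such matrices span $H$. We apply maps to matrices entrywise, and
write $u^\tr$ for the transpose and $I$ for the identity matrix. If $u$ is
multiplicative, then so is $S(u)^\tr$, and the antipode axioms give
\begin{equation}\label{inv}
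u^{-1}=S(u),\qquad \bigl(S(u)^\tr\bigr)^{-1}=S^2(u)^\tr .
\end{equation}

The next two lemmas are standard. We include proofs to make it clear that
$S^{-1}$ is not used.

\begin{lem}\label{unit}
A nonzero left or right coideal contains an element $h$ with $\vps(h)=1$. A
left ideal containing a nonzero left coideal equals $H$, and so does a right
ideal containing a nonzero right coideal.
\end{lem}
\begin{proof}
The first claim follows from $h=\vps(h_1)h_2=h_1\vps(h_2)$, and the second
from $\vps(h)1=S(h_1)h_2=h_1S(h_2)$.
\end{proof}

For right $H$-modules $V$ and $N$, we give $V\ot N$ the diagonal action and
$\Hom(V,N)$ the action
\begin{equation}\label{homact}
(gh)(v)=g(vS(h_1))h_2 .
\end{equation}
If $\dim V<\infty$, then $\Hom(V,N)\cong V^*\ot N$ as right modules, where
$V^*=\Hom(V,\kk)$.

\begin{lem}\label{tensor}
Let $X$, $V$ and $N$ be right $H$-modules.
\begin{itemize}
\item[(i)] The map $\theta\colon X\ot H\to X\ot H$,
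$x\ot y\mapsto xS(y_1)\ot y_2$, is bijective and carries the diagonal action
to right multiplication on the second factor. In particular, $X\ot H$ is free
of rank $\dim X$.
\item[(ii)] $\Ext^j_{H^\op}(V,N)\cong\Ext^j_{H^\op}(\kk,\Hom(V,N))$, naturally
in $V$ and $N$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The inverse is $x\ot y\mapsto xy_1\ot y_2$, and
\[
\theta(xh_1\ot yh_2)=xh_1S(h_2)S(y_1)\ot y_2h_3=xS(y_1)\ot y_2h .
\]
(ii) By the two antipode axioms, the adjunction for vector spaces restricts to
$\Hom_{H^\op}(V\ot X,N)\cong\Hom_{H^\op}(X,\Hom(V,N))$. If $P_\bullet$ is a
projective resolution of $\kk$, then $V\ot P_\bullet$ is a projective
resolution of $V$ by (i). Take $X=P_\bullet$ and pass to cohomology.
\end{proof}

We turn to the kernel of $S$. Part (ii) below is a variant of Skryabin's
injectivity theorem.

\begin{lem}\label{block}
Every element of $\ker S$ lies in a finite-dimensional subspace
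$T\subseteq\ker S$ such that
\begin{itemize}
\item[(i)] $\lann(T)$ is a right coideal;
\item[(ii)] $T$ annihilates every finite-dimensional $H$-module.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that the element is nonzero. Let $C$ be a finite-dimensional
subcoalgebra containing it and put $T=C\cap\ker S$. This is the kernel of the
coalgebra map $C\to H/\ker S$, so $T^\perp$ is a subalgebra of $C^*$. Choose a
basis $f_1=\vps,f_2,\dots,f_n$ of $C^*$ whose first $r$ members span
$T^\perp$. Let $x^1,\dots,x^n$ be the dual basis of $C$, so that
$x^{r+1},\dots,x^n$ span $T$. Set $u_{pq}=(\id\ot f_q)\Delta(x^p)$.

For $f\in C^*$ we have $f(u_{pq})=(ff_q)(x^p)$. Thus $f\mapsto f(u)$ is the
left regular representation of $C^*$, and $u$ is multiplicative. If
$p>r\ge q$, then $f(u_{pq})=0$ for all $f\in T^\perp$, so $u_{pq}\in T$. Also
$u_{p1}=x^p$. Hence the entries of the block $c=(u_{pq})_{p>r\ge q}$ span $T$.
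Since $S(c)=0$, the equation $uS(u)=I$ yields
\begin{equation}\label{partial}
\sum_{q\le r}u_{jq}S(u_{ql})=\delta_{jl}\qquad(j\le n,\ l\le r).
\end{equation}

(i) Let $hT=0$ and $p>r\ge q$. Applying $\Delta$ to $hu_{pq}=0$ gives
$\sum_jh_1u_{pj}\ot h_2u_{jq}=0$. Multiply on the right by $1\ot S(u_{ql})$,
where $l\le r$, and sum over $q\le r$. By \eqref{partial} we get
$h_1u_{pl}\ot h_2=0$. Therefore $\Delta(h)\in\lann(T)\ot H$.

(ii) For the block $a=(u_{pq})_{p,q\le r}$, equation \eqref{partial} says that
$aS(a)=I$ and $cS(a)=0$. Over a finite-dimensional quotient algebra of $H$,
the first equation makes $S(a)$ invertible, and the second then gives $c=0$.
\end{proof}

\begin{lem}\label{detect}
Let $L$ be a right coideal of $H$. If $L^\perp\subseteq H^*$ annihilates a
nonzero finite-dimensional $H^*$-module, rational or not, then $L$ contains a
simple subcoalgebra.
\end{lem}
\begin{proof}
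Passing to a composition factor of the module, we obtain a surjection
$\pi\colon H^*\to B$ onto a simple algebra of finite dimension $m\ge1$, with
$\pi(L^\perp)=0$. Let $H_0=\bigoplus_\alpha C_\alpha$ be the coradical, where
the $C_\alpha$ are the simple subcoalgebras. The Jacobson radical of $H^*$ is
$H_0^\perp$ \cite[Proposition 5.2.9]{mon}. Hence $\pi$ factors through
\[
A=H_0^*=\prod_\alpha A_\alpha,\qquad
A_\alpha=C_\alpha^*\cong M_{n_\alpha}(D_\alpha),
\]
where the $D_\alpha$ are division algebras.

If $x\in M_n(D)$ and $n\le N\operatorname{rank}x$, then
$1=\sum_{j=1}^Na_jxb_j$ for suitable $a_j,b_j\in M_n(D)$. Consequently, in any
product of the algebras $A_\alpha$,
\begin{itemize}
\item[$(*)$] an element $(x_\alpha)$ with all $x_\alpha\ne0$ generates the
unit ideal if the ratios $n_\alpha/\operatorname{rank}x_\alpha$ are bounded.
\end{itemize}

Let $\vps_\alpha\in H_0^*$ agree with $\vps$ on $C_\alpha$ and vanish on the
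other summands. The projection $H_0\to C_\alpha$ is
$h\mapsto h_1\vps_\alpha(h_2)$, so it maps $L\cap H_0$ into $L$. Thus
$L\cap H_0=\bigoplus_\alpha(L\cap C_\alpha)$. A functional on $H_0$ that
vanishes on $L\cap H_0$ extends to one on $H$ that vanishes on $L$. It follows
that the image of $L^\perp$ in $A$ is the full product $\prod_\alpha R_\alpha$,
where $R_\alpha=(L\cap C_\alpha)^\perp\subseteq A_\alpha$.

Suppose that $L$ contains no $C_\alpha$, so that every $R_\alpha$ is nonzero.
Write $A=A'\times A''$, where $A'$ collects the factors with $n_\alpha\le m$.
Choose $0\ne x_\alpha\in R_\alpha$ for each of these factors. The resulting
element of $A'$ maps to zero in $B$, and so does all of $A'$ by $(*)$. Hence
$A''$ maps onto $B$.

Each factor of $A''$ contains $m+1$ orthogonal idempotents of rank
\[
\lfloor n_\alpha/(m+1)\rfloor\ \ge\ n_\alpha/(2m+2).
\]
They assemble into $m+1$ orthogonal idempotents of $A''$, each of which
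generates the unit ideal by $(*)$. Their images in $B$ are therefore nonzero
orthogonal idempotents, and so are linearly independent. This contradicts
$\dim B=m$.
\end{proof}

\section{A coaction lemma for Ext groups}
No finiteness condition on $H$ is assumed in this section unless it is stated.
We begin with a criterion for surjectivity. For a multiplicative matrix
$u\in M_n(H)$, put
\[
D(u)=\{h\in H:\ hI=zu^\tr\text{ for some }z\in M_n(H)\}.
\]
The idea of proving surjectivity by means of common denominators that form a
coideal is due to Sciandra \cite[Proposition 3.2]{sci}. The following version
needs neither injectivity of $S$ nor any essential submodules.

\begin{lem}\label{denom}
If $D(u)\neq0$ for every multiplicative matrix $u$, then $S(H)=S^2(H)$.
\end{lem}
\begin{proof}
Let $h\in D(u)$, say $\delta_{pq}h=\sum_jz_{pj}u_{qj}$. For $f\in H^*$,
applying $(\id\ot f)\Delta$ gives
\[
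\delta_{pq}\,h_1f(h_2)
=\sum_l\Bigl(\sum_j(z_{pj})_1\,f\bigl((z_{pj})_2u_{lj}\bigr)\Bigr)u_{ql}.
\]
So $D(u)$ is a right coideal, and by Lemma \ref{unit} we may take $\vps(h)=1$.

Put $K=S^2(H)$ and $a=S^2(h)$. Apply $S^2$ to $hI=zu^\tr$. By \eqref{inv} we
get $aS(u)^\tr=S^2(z)$, so $aS(u_{pq})\in K$ for all $p,q$. Hence
\[
\sum_ja_1S(u_{jq})\ot a_2S(u_{pj})\in K\ot K .
\]
Multiplying on the right by $u_{ql}\ot1$ and summing over $q$ shows that
$a_1\ot a_2S(u_{pl})$ lies in $H\ot K$. It also lies in $K\ot H$, and hence in
$K\ot K$. Therefore
\[
S(u_{pl})=S(a_1)a_2S(u_{pl})\in K .
\]
As $u$ is arbitrary, $S(H)\subseteq K$.
\end{proof}

\begin{lem}\label{fitting}
If $\ker S^n=\ker S^{n+1}$ and $S^m(H)=S^{m+1}(H)$ for some $m,n\ge 0$, then
$S$ is bijective.
\end{lem}
\begin{proof}
Take $N>m,n$. Fitting's lemma gives $H=S^N(H)\oplus\ker S^N$. The projection
$\pi$ onto the subalgebra $S^N(H)$ along the ideal $\ker S^N$ is an algebra
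endomorphism of $H$. Suppose that $\pi$ fixes $S^{j+1}(H)$ pointwise, and let
$v$ be a multiplicative matrix over $S^j(H)$. Then $\pi$ fixes $S(v)$, and so
it fixes $v=S(v)^{-1}$. Thus $\pi$ fixes $S^j(H)$ pointwise. By descending
induction $\pi=\id$, so $S^N$ is bijective.
\end{proof}

Now fix $i\ge0$. For a vector space $X$, put
\[
F(X)=\Ext^i_H(\kk,X\ot H),\qquad E=F(\kk)=\Ext^i_H(\kk,H),
\]
where $H$ acts on $X\ot H$ by left multiplication on the last factor. The
functor $F$ is $\kk$-linear. Hence it commutes with finite direct sums, and
$F(W\ot X)=W\ot F(X)$ naturally when $\dim W<\infty$. It need not commute with
infinite direct sums.

For $a,b,c\in H$, the map $y\ot x\mapsto ayb\ot xc$ is an endomorphism of the
left module $H\ot H$ just described. We denote the induced map on $F(H)$ by
\[
\xi\mapsto a\,\xi\,(b\ot c).
\]
This makes $F(H)$ an $H$-$(H\ot H)$-bimodule. The next result is a cochain
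version, with coefficients, of the twisted Yetter--Drinfeld structure of Wu
and Zhu \cite{wzhu}. We give a direct proof.

\begin{thm}\label{coaction}
There is a linear map $\rho\colon E\to F(H)$ with the following properties.
\begin{itemize}
\item[(i)] The rule $e\triangleleft f=F(f)(\rho(e))$ makes $E$ a unital right
$H^*$-module. In particular, $\rho$ is injective.
\item[(ii)] For all $e\in E$ and $h\in H$,
\begin{align}
\rho(e)(h_1\ot h_2)&=S^4(h_2)\,\rho(eh_1),\label{yd}\\
\rho(e)(h\ot 1)&=S^4(h_2)\,\rho(eh_1)\,(1\ot S(h_3)).\label{yd2}
\end{align}
\end{itemize}
\end{thm}
\begin{proof}
For a left module $N$, the groups $\Ext^*_H(\kk,N)$ are the cohomology of the
standard complex $\Hom(H^{\ot n},N)$, $n\ge0$, with differential
\begin{align*}
(d\varphi)(a^0,\dots,a^n)={}&a^0\varphi(a^1,\dots,a^n)
+\sum_{j=1}^n(-1)^j\varphi(\dots,a^{j-1}a^j,\dots)\\
&+(-1)^{n+1}\varphi(a^0,\dots,a^{n-1})\vps(a^n).
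\end{align*}
Give $H^{\ot n}$ the tensor product coalgebra structure. The multiplication
map $\mu\colon H^{\ot n}\to H$ is then a coalgebra map. Define
\begin{align*}
\kappa&\colon H^{\ot n}\to H\ot H^{\ot n},&
\kappa(\ba)&=S^2(\mu\ba_3)S(\mu\ba_1)\ot\ba_2,\\
\beta&\colon H\ot H\to H\ot H,&
\beta(y\ot x)&=S^3(x_3)\,y\,x_1\ot x_2 .
\end{align*}
For $\varphi\colon H^{\ot n}\to H$, put
$\rho\varphi=\beta\circ(\id\ot\varphi)\circ\kappa\colon H^{\ot n}\to H\ot H$.

We check that $\rho$ commutes with each term of $d$. Write
$\kappa(\ba)=y\ot\ba'$, with summation understood, and let $b\in H$. For the
first term, we have $\kappa(b\ot\ba)=S^2(b_3)yS(b_1)\ot(b_2\ot\ba')$ and
\begin{align*}
\beta\bigl(S^2(b_3)yS(b_1)\ot b_2x\bigr)
&=S^3(x_3)\,S^3(b_4)S^2(b_5)\,y\,S(b_1)b_2\,x_1\ot b_3x_2\\
&=(1\ot b)\,\beta(y\ot x).
\end{align*}
For the middle terms, multiplying two adjacent factors is a coalgebra map that
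does not change the value of $\mu$, so it commutes with $\kappa$. For the last
term, applying $\vps$ to the last factor of $\kappa(\ba\ot b)$ gives
\[
S^2(\mu\ba_3)\,S^2(b_2)S(b_1)\,S(\mu\ba_1)\ot\ba_2=\vps(b)\kappa(\ba).
\]
So $\rho$ is a chain map, and it induces a map $E\to F(H)$.

(i) On cochains the rule reads
\[
(\varphi\triangleleft f)(\ba)
=f\bigl(S^3(x_3)S^2(\mu\ba_3)S(\mu\ba_1)x_1\bigr)\,x_2,
\qquad x=\varphi(\ba_2).
\]
Clearly $\varphi\triangleleft\vps=\varphi$. Applying the rule twice, with
$x=\varphi(\ba_3)$, we find that
$((\varphi\triangleleft f)\triangleleft g)(\ba)$ equals
\[
f\bigl(S^3(x_5)S^2(\mu\ba_4)S(\mu\ba_2)x_1\bigr)\;
g\bigl(S^3(x_4)S^2(\mu\ba_5)S(\mu\ba_1)x_2\bigr)\;x_3 .
\]
This is $(\varphi\triangleleft fg)(\ba)$, because $S$ and $S^3$ reverse the
comultiplication while $S^2$ and $\mu$ preserve it.

(ii) We have $\beta(y\ot xh)=(S^3(h_3)\ot1)\,\beta(y\ot x)\,(h_1\ot h_2)$.
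Hence
\[
\rho(eh)=S^3(h_3)\,\rho(e)\,(h_1\ot h_2).
\]
It follows that
$S^4(h_2)\rho(eh_1)=S^4(h_4)S^3(h_3)\rho(e)(h_1\ot h_2)=\rho(e)(h_1\ot h_2)$,
which is \eqref{yd}. Finally, \eqref{yd2} follows from \eqref{yd} and the
identity $h\ot1=(h_1\ot h_2)(1\ot S(h_3))$.
\end{proof}

\begin{lem}\label{sub}
Suppose that $E$ has a nonzero finite-dimensional submodule $V$. Then
\begin{itemize}
\item[(i)] $\rho(v)(t\ot1)=0$ for all $v\in V$ and $t\in\ker S$;
\item[(ii)] $S(H)=S^2(H)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Since $\ker S$ is a coideal, $t_1\ot t_2\ot t_3$ is a sum of pure tensors,
each of which has a factor in $\ker S$. Each of them contributes zero to the
right side of \eqref{yd2}. For the first factor this is Lemma
\ref{block}(ii), and for the other two it is clear.

(ii) Let $M$ be $F(H)$ with the right $H$-action $\xi\cdot h=\xi(h_1\ot h_2)$.
For $b\in H$, define $g_b\in\Hom(V,M)$ by $g_b(v)=b\rho(v)$. Then $g_1\ne0$
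because $\rho$ is injective. By \eqref{homact} and \eqref{yd},
\[
(g_bh)(v)=b\rho(vS(h_1))\cdot h_2=bS^4(h_3)\rho(vS(h_1)h_2)=g_{bS^4(h)}(v).
\]
Now identify $\Hom(V,M)=V^*\ot F(H)=F(V^*\ot H)$. The action of $h$ on this
space is induced by the endomorphism
\[
\lambda\ot y\ot x\mapsto\lambda h_1\ot yh_2\ot xh_3
\]
of $V^*\ot H\ot H$. By Lemma \ref{tensor}(i), the bijection $\theta\ot\id$
carries this endomorphism to
$\lambda\ot y\ot x\mapsto\lambda\ot yh_1\ot xh_2$. So $F(\theta)$ is an
isomorphism of right modules $\Hom(V,M)\cong M^{\dim V}$. Composing
$b\mapsto g_b$ with a suitable coordinate projection, we obtain a linear map
$\Theta\colon H\to F(H)$ such that
\[
\Theta(1)\ne0,\qquad \Theta(bS^4(h))=\Theta(b)(h_1\ot h_2)\quad(b,h\in H).
\]

Let $u\in M_n(H)$ be multiplicative. Applying $S^3$ to $S(u)u=I$ gives
$\sum_jS^3(u_{jp})S^4(u_{qj})=\delta_{pq}$. Hence
\begin{equation}\label{solve}
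\delta_{pq}\,\Theta(1)=\sum_l\zeta_{pl}\,(u_{ql}\ot1),\qquad
\zeta_{pl}=\sum_j\Theta(S^3(u_{jp}))(1\ot u_{lj}).
\end{equation}
Consider the linear maps
\[
\iota\colon H\to M_n(H),\ h\mapsto hI,\qquad
\gamma\colon M_n(H)\to M_n(H),\ z\mapsto zu^\tr .
\]
Under the identification $F(M_n(H))=M_n(F(H))$, equation \eqref{solve} says
that $F(\iota)(\Theta(1))=F(\gamma)(\zeta)$.

Suppose that $D(u)=0$. Then the images of $\iota$ and $\gamma$ intersect in
zero. So there is a linear map $\pi\colon M_n(H)\to H$ with $\pi\iota=\id$ and
$\pi\gamma=0$. This gives
\[
\Theta(1)=F(\pi\iota)(\Theta(1))=F(\pi\gamma)(\zeta)=0,
\]
a contradiction. Thus $D(u)\ne0$ for every $u$, and Lemma \ref{denom} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (i)--(iii), the module $E=\Ext^i_H(\kk,H)$ has a nonzero
finite-dimensional submodule $V$, so $S(H)=S^2(H)$ by Lemma \ref{sub}(ii). By
Lemma \ref{fitting}, this settles (iii), and in cases (i) and (ii) it remains
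to show that $S$ is injective.

(i) Here we may take $V=E$. Let $T\subseteq\ker S$ be as in Lemma \ref{block},
with basis $t^1,\dots,t^s$, and put $L=\lann(T)$. Then $L$ is both a left
ideal and a right coideal. For $f\in H^*$ and $t\in T$, let $f_t$ be the
functional $y\mapsto f(yt)$. By Lemma \ref{sub}(i),
\[
e\triangleleft f_t=F(f)\bigl(\rho(e)(t\ot1)\bigr)=0\qquad\text{for all }e\in E.
\]
Since $L$ is the kernel of the linear map $H\to H^s$,
$y\mapsto(yt^1,\dots,yt^s)$, every element of $L^\perp$ is a finite sum of
functionals of the form $f_t$. So $L^\perp$ annihilates the nonzero
finite-dimensional $H^*$-module $E$. By Lemma \ref{detect}, the left ideal $L$
contains a simple subcoalgebra, which is in particular a nonzero left coideal.
Lemma \ref{unit} gives $L=H$, that is, $T=0$. Every element of $\ker S$ lies in
such a $T$, so $S$ is injective.

(ii) Let $P_\bullet$ be a projective resolution of $\kk$ with $P_j$ finitely
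generated for $j\le i$. The natural map
$X\ot\Hom_H(P_j,H)\to\Hom_H(P_j,X\ot H)$ is injective for all $j$ and
bijective for $j\le i$. Hence $F(X)\cong X\ot E$, naturally in $X$.

Take $0\ne v\in V$ and write $\rho(v)=\sum_jy^j\ot e^j$ with the $e^j$
linearly independent. Some $y^j$ is nonzero, and Lemma \ref{sub}(i) shows that
all $y^j$ lie in $J=\lann(\ker S)$. So $J\ne0$. Now $J$ is a right ideal
because $\ker S$ is a left ideal. By Lemma \ref{block}(i) it is an
intersection of right coideals, and hence a right coideal. Lemma \ref{unit}
gives $J=H$, so $\ker S=0$.

(iv) The Hopf algebra $\bar H=H/\ker S^n$ has injective antipode. Let
$u\in M_r(\bar H)$ be multiplicative. By the strong rank condition, the
homomorphism of left modules
\[
M_r(\bar H)\oplus\bar H\to M_r(\bar H),\qquad(z,h)\mapsto zu^\tr-hI,
\]
kills some $(z,h)\ne0$. If $h=0$, then $S^2(z)S^2(u)^\tr=0$. By \eqref{inv}
and injectivity this forces $z=0$, which is impossible. So $D(u)\ne0$. Lemma
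\ref{denom}, applied to $\bar H$, gives $S(H)\subseteq S^2(H)+\ker S^n$. Hence
$S^{n+1}(H)=S^{n+2}(H)$, and Lemma \ref{fitting} completes the proof.
\end{proof}

\begin{exa}\label{free}
Let $H$ be the free Hopf algebra on the $n\times n$ matrix coalgebra, where
$n\ge2$. Its antipode is not bijective \cite{take}. As an algebra, $H$ is
generated by the entries of multiplicative matrices $u^{(0)},u^{(1)},\dots$,
subject only to the relations $(u^{(r+1)})^\tr=(u^{(r)})^{-1}$.

Let $N$ be a left module, made into a bimodule with trivial right action.
Left module maps $\ker\vps\to N$ correspond to derivations $H\to N$, and hence
to algebra sections of the square-zero extension $H\ltimes N\to H$. Every lift
of an invertible matrix to this extension is invertible. So a section is
determined by its value on $u^{(0)}$, which may be any lift. It follows that
$\ker\vps$ is a free left module on the entries of $u^{(0)}-I$.

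Thus $\kk$ is of type $\mathrm{FP}_\infty$ and has projective dimension one,
and $\vps$ induces a surjection of right modules
$\Ext^1_H(\kk,H)\to\Ext^1_H(\kk,\kk)=\kk^{n^2}$. So a nonzero
finite-dimensional \emph{quotient} of $\Ext^i_H(\kk,H)$ does not force
bijectivity.
\end{exa}

\section{Applications to PI and AS-Gorenstein Hopf algebras}
We first deduce the two corollaries stated in the introduction, and then give
a test for the AS-Gorenstein property.

\begin{proof}[Proof of Corollary \ref{corAS}]
Theorem \ref{main}(i) applies with $i=d$. So $S$ is an algebra isomorphism
$H\to H^\op$ that preserves $\vps$. It carries the left-hand conditions to the
right-hand ones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPI}]
(i) The antipode is injective by \cite[Theorem A(i)]{skr}. Apply Theorem
\ref{main}(iv), or its right-hand version, with $n=0$.

(ii) Either hypothesis gives $\ker S^n=\ker S^{n+1}$ for some $n$. The algebra
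$A=H/\ker S^n$ has locally subexponential growth. Suppose that a map of left
modules $A^{r+1}\to A^r$ is injective, and let $C$ be spanned by $1$ and the
entries of its matrix. Then $(r+1)\dim C^j\le r\dim C^{j+1}$ for all $j$,
which forces exponential growth. So $A$ satisfies the left strong rank
condition, and Theorem \ref{main}(iv) applies.

(iii) Affine PI algebras have finite GK-dimension \cite{ber}, so $H$ has
locally subexponential growth. It is well known that $H$ is weakly finite.
Indeed, $M_n(H)$ is a PI algebra, whereas $xy=1\ne yx$ would give an infinite
system of nonzero matrix units $y^p(1-yx)x^q$ in it. Now use (ii).
\end{proof}

The next theorem is modelled on Farrell's characterization of Poincar\'e
duality groups among groups of type (FP) \cite{far}, but it assumes no bound
on the projective dimension of $\kk$. The tensor product argument in its last
step is familiar from group cohomology (cf. \cite{gg}).

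\begin{thm}\label{farrell}
Suppose that the left module $\kk$ is of type $\mathrm{FP}_d$, that
$\Ext^j_H(\kk,H)=0$ for $j<d$, and that $\Ext^d_H(\kk,H)$ has a nonzero
finite-dimensional submodule $V$. Then $S$ is bijective, and
\[
\dim\Ext^j_H(\kk,H)=\dim\Ext^j_{H^\op}(\kk,H)=
\begin{cases}1&j=d,\\0&j\ne d.\end{cases}
\]
Moreover, every injective right $H$-module has projective dimension at most
$d$.
\end{thm}
\begin{proof}
The antipode is bijective by Theorem \ref{main}(ii), so the left and right Ext
groups have equal dimensions. If $d=0$, then $H$ contains a nonzero integral
and is therefore finite-dimensional \cite{sw}. In that case $H$ is a Frobenius
algebra with a one-dimensional space of left integrals \cite{ls}, and we are
done.

Let $d\ge1$. Choose a projective resolution $P_\bullet$ of $\kk$ with
$P_0,\dots,P_d$ finitely generated. Put $P_j^\vee=\Hom_H(P_j,H)$ and
$N=\coker(P_{d-1}^\vee\to P_d^\vee)$. Then
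$V\subseteq\Ext^d_H(\kk,H)\subseteq N$. By the vanishing hypothesis,
\[
0\to P_0^\vee\to\dots\to P_d^\vee\to N\to0
\]
is a projective resolution of $N$. Hence $\Ext^j_{H^\op}(N,H)=0$ for $j>d$, and
$\Ext^d_{H^\op}(N,H)\cong\coker(P_1\to P_0)=\kk$.

By Lemma \ref{tensor}(i), the module $\Hom(V,H)\cong V^*\ot H$ is free of rank
$\dim V$. So the restriction map $\Hom(N,H)\to\Hom(V,H)$ is a split surjection
of right modules. By Lemma \ref{tensor}(ii), it induces surjections
\[
\Ext^j_{H^\op}(N,H)\longrightarrow\Ext^j_{H^\op}(\kk,H)^{\dim V}
\qquad(j\ge0).
\]
Thus $\Ext^j_{H^\op}(\kk,H)$ vanishes for $j>d$ and has dimension at most one
for $j=d$. This proves the dimension formula, and shows that $\dim V=1$.

The functor $-\ot V$ is now the twist by a winding automorphism of $H$, so it
is an autoequivalence of the category of right modules. Any injective right
module can therefore be written as $X\ot V$. It embeds in $X\ot N$, and so is a
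direct summand of $X\ot N$. By Lemma \ref{tensor}(i), tensoring the above
resolution of $N$ with $X$ gives a projective resolution of $X\ot N$ of length
$d$.
\end{proof}

In the noetherian case we obtain the following. It should be compared with
\cite[Lemma 3.2]{bz}, where the injective dimension is assumed to be finite,
and with \cite[Theorem 3.4]{lowy}, where the global dimension is.

\begin{thm}\label{gor}
For a noetherian Hopf algebra $H$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $H$ is AS-Gorenstein.
\item[(ii)] The groups $\Ext^j_H(\kk,H)$ are finite-dimensional and not all
zero.
\item[(iii)] The groups $\Ext^j_H(\kk,H)$ are not all zero, and the first
nonzero one has a nonzero finite-dimensional submodule.
\end{itemize}
They are also equivalent to the right-hand versions of \textup{(ii)} and
\textup{(iii)}.
\end{thm}
\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are immediate, and
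(i) is left-right symmetric.

Assume (iii), and let $d$ be the first nonvanishing degree. As $H$ is
noetherian, Theorem \ref{farrell} applies, and only the injective dimension
remains to be found. The linear dual $H^*$ of ${}_HH$ is an injective right
module, so it has projective dimension at most $d$. A finitely generated left
module $M$ has a resolution by finitely generated projective modules, and
therefore
\[
\Ext^j_H(M,H)^*\cong\Tor_j^H(H^*,M)=0\qquad(j>d).
\]
By Baer's criterion, ${}_HH$ has injective dimension at most $d$. Equality
holds because $\Ext^d_H(\kk,H)\ne0$. So $H$ is left AS-Gorenstein, and
Corollary \ref{corAS} gives (i).
\end{proof}

We have not been able to remove the auxiliary hypotheses from cases (ii)--(iv)
of Theorem \ref{main}. For cases (ii) and (iii), Lemma \ref{sub} shows that
only injectivity is at issue.

\begin{question}
Is $S$ injective whenever some $\Ext^i_H(\kk,H)$ has a nonzero
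finite-dimensional submodule? Is it injective whenever $H$ has finite
GK-dimension?
\end{question}

\end{document}
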